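\documentclass[12pt]{article}
\usepackage{amsmath}
\newtheorem{theo}{Theorem}[section]
\newtheorem{claim}{Claim}[section]
\newcommand{\qed}{\hspace*{\fill} \rule{7pt}{7pt}}

\title{Large-star factors from maximum star packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short deterministic proof of the theorem of Alon and Wormald
on star factors in graphs of high degree. It uses one extremal choice
and one application of Hall's theorem, and shows that minimum degree
$4k^2-1$ forces a star factor in which all stars have at least $k$
edges. A weighted form of the argument gives stars with
$\sqrt d-O(\log d)$ edges in graphs of minimum degree $d$, improving
the error term in a theorem of Nenadov.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. A {\em star} consists of a
vertex, its {\em center}, joined to one or more other vertices, its
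{\em leaves}. A {\em star packing} in a graph $G$ is a possibly empty
family of vertex disjoint stars in $G$, and a {\em star factor} is a
star packing that covers all the vertices. Kratochv\'{\i}l conjectured,
in connection with the algorithms studied in \cite{HKKKL}, that a large
minimum degree guarantees a star factor all of whose stars are large.
Alon and Wormald \cite{AW} proved this: for some absolute constant
$c>0$, every graph with minimum degree $d\ge 2$ has a star factor with
at least $c(d/\log d)^{1/3}$ edges in each star.\footnote{Theorem 1.1
in the arXiv version of \cite{AW} prints the bound as
$cd/(\log d)^{1/3}$. This is a misprint, as it would contradict Theorem
1.2 there. The abstract and the proof give the bound stated here.}
Nenadov \cite{Ne} raised the bound to
$\sqrt d-O(d^{1/4}\sqrt{\log d})$, and showed that it cannot exceed
$\lceil\sqrt d\,\rceil+1$.

Both proofs sort the vertices by degree and build the factor in several
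stages, with repeated use of Chernoff bounds, the Lov\'asz Local Lemma
and Hall's theorem. Our main purpose is to give a proof, less than a
page long, that needs only the last of these tools. It yields the
following explicit statement.

\begin{theo}
\label{t11}
Let $k$ be a positive integer. Any graph with minimum degree at least
$4k^2-1$ has a star factor with at least $k$ edges in each star.
\end{theo}

For minimum degree $d\ge3$ we may take
$k=\lfloor\frac12\sqrt{d+1}\rfloor\ge\frac14\sqrt d$. For $d=2$ any
star factor has at least $\frac14\sqrt d$ edges in each star, and one
exists, since a minimal set of edges covering all vertices forms a star
factor. As $(d/\log d)^{1/3}\le2\sqrt d$ for all $d\ge2$, Theorem
\ref{t11} contains the theorem of Alon and Wormald, with $c=1/8$.

Introducing weights into the same argument gives the correct leading
constant as well, with a smaller error term than that of \cite{Ne}.

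\begin{theo}
\label{t12}
Any graph with minimum degree $d\ge1$ has a star factor with at least
$\sqrt d-\frac12\log d-3$ edges in each star.
\end{theo}

Several of the ingredients have appeared before. Assigning leaves to
centers by Hall's theorem goes back to \cite{AW}. Nenadov \cite{Ne}
combines it with a maximal star packing to cover one side of a
bipartite graph, and he also borrows leaves from stars that are larger
than necessary, selecting them at random. The exchanges in Claim
\ref{c21} below are used by Hu, Zhang, Chen, Gong and Lin
\cite[Lemmas 1 and 2]{HZCGL} in an approximation algorithm for star
packing. The weights in Section 3 are modeled on the harmonic potential
of Rosenthal \cite{Ro}, as applied to set covering by Gupta, Lee and Li
\cite{GLL}. The point of the present proof is that, once the packing is
extremal in the whole graph, {\em every} uncovered vertex can be made a
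center, and Hall's theorem provides leaves for the old and the new
centers at the same time.

Logarithms are natural. For a graph $G=(V,E)$ we write $N(v)$ for the
set of neighbors of a vertex $v$, and $N(X)=\bigcup_{v\in X}N(v)$ for
$X\subset V$. The only result we use without proof is Hall's theorem
\cite{Ha}, in the following form, obtained from the usual one by taking
$k$ copies of each vertex of $A$.

\medskip
\noindent
{\bf Hall's theorem.} {\em Let $A$ and $B$ be disjoint sets of vertices
and let $k$ be a positive integer. If $|N(X)\cap B|\ge k|X|$ for all
$X\subset A$, then each vertex of $A$ can be assigned $k$ of its
neighbors in $B$, with no vertex of $B$ assigned twice.}

\medskip
Section 2 contains the whole proof of Theorem \ref{t11}. The refinement
in Theorem \ref{t12} is proved in Section 3, and Section 4 closes with
a few remarks and a question.

\section{The proof of the main result}

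The plan is to cover as many vertices as possible by stars of at least
twice the required size. These stars can spare half of their leaves,
and this turns out to be enough to give each uncovered vertex a star of
its own.

\medskip
\noindent
{\bf Proof of Theorem \ref{t11}:}\,
Among the star packings in which all stars have at least $2k$ leaves,
fix one that covers the maximum number of vertices. Let $C$ be its set
of centers, $L$ its set of leaves, and $U$ the set of uncovered
vertices.

\begin{claim}
\label{c21}
No vertex of $C$ has a neighbor in $U$, and each vertex of $L\cup U$
has at most $2k-1$ neighbors in $U$.
\end{claim}
{\bf Proof:}\,
An uncovered neighbor of a center could be added to the star of that
center. Now suppose that $v\in L\cup U$ is the center of a star $S$
with $2k$ leaves, all in $U$. If $v\in U$, add $S$ to the packing. If
$v$ is a leaf of a star with more than $2k$ leaves, detach $v$ from
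that star and add $S$. If $v$ is a leaf of a star with exactly $2k$
leaves, discard that star and add $S$, with the old center as an extra
leaf of $v$; this trades $2k+1$ vertices for $2k+2$. In each case more
vertices are covered, a contradiction.

\medskip
We now check Hall's condition from $C\cup U$ to $L$. Let
$X\subset C\cup U$ and put $Y=N(X)\cap L$. The set $Y$ contains all
leaves of the stars centered in $X\cap C$, so
$$
|Y|\ge 2k\,|X\cap C|.
$$
By the claim, each vertex of $U$ has at least
$(4k^2-1)-(2k-1)=2k(2k-1)$ neighbors in $L$, while each vertex of $L$
has at most $2k-1$ neighbors in $U$. Counting the edges between
$X\cap U$ and $Y$ therefore gives
$$
|Y|\ge 2k\,|X\cap U|.
$$
Averaging the two inequalities, we get $|Y|\ge k|X|$. By Hall's theorem
each vertex of $C\cup U$ can be assigned $k$ of its neighbors in $L$,
with none assigned twice. Attach every unassigned vertex of $L$ to its
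original center. The result is a star factor with at least $k$ edges in
each star. \qed

\section{Weighted packings}

A factor of $2$ was lost above because every star kept half of its
leaves for itself. A star with $s$ leaves needs to keep only a fraction
$k/s$ of them. We thus choose the packing according to a weight that
favors large stars, so that most neighbors of an uncovered vertex lie
in stars for which this fraction is small.

\medskip
\noindent
{\bf Proof of Theorem \ref{t12}:}\,
Put $k=\lfloor\sqrt d-\frac12\log d\rfloor-2$. It suffices to find a
star factor with at least $k$ edges in each star. Some star factor
exists, so we may assume that $k\ge1$. Since $d/k\ge\sqrt d$ and
$x-\log x$ is increasing for $x\ge1$, we have
$d/k-\log(d/k)\ge\sqrt d-\frac12\log d\ge k+2$, that is,
\begin{equation}
\label{e31}
d\ge k^2+2k+k\log(d/k).
\end{equation}

Define $w_i=0$ for $1\le i<k$ and $w_i=1-\frac{k}{2i}$ for $i\ge k$.
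This sequence is nondecreasing, and $\frac12\le w_i<1$ for $i\ge k$.
Give a star with $s$ leaves the weight $f(s)=w_1+\cdots+w_s$. Detaching
$j$ of its leaves, and discarding it if none remain, lowers the weight
by at most $jw_s$.

Among all star packings, fix one of maximum total weight. Stars with
fewer than $k$ leaves have weight zero, so we may assume that it has no
such stars. Define $C$, $L$ and $U$ as in Section 2. For $v\in L$, let
$s(v)$ be the number of leaves of the star containing $v$, and put
$p(v)=k/s(v)\le1$.

\begin{claim}
\label{c31}
The packing has the following three properties.

\noindent
(i) No vertex of $C$ has a neighbor in $U$.

\noindent
(ii) Each vertex of $L$ has at most $k$ neighbors in $U$.

\noindent
(iii) Each $u\in U$ satisfies $\sum_{v\in N(u)\cap L}(1-p(v))\ge k^2$.
\end{claim}
{\bf Proof:}\,

\noindent
(i) Adding a leaf to a star of the packing would increase its weight.

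\noindent
(ii) If $v\in L$ has $k+1$ neighbors in $U$, detach $v$ and make it the
center of a star with these leaves. The loss is $w_{s(v)}<1$ and the
gain is $w_k+w_{k+1}\ge1$, a contradiction.

\noindent
(iii) Let $T$ be a set of $d$ neighbors of $u$. By (i),
$T\subset L\cup U$. Detach the vertices of $T\cap L$ from their stars,
and add the star with center $u$ and leaf set $T$. This cannot increase
the total weight, so $\sum_{v\in T\cap L}w_{s(v)}\ge f(d)$. As
$1-p(v)=2w_{s(v)}-1\ge0$ for all $v\in L$, the sum in (iii) is at least
$$
2f(d)-d=d-2(k-1)-k\sum_{i=k}^{d}\frac1i\ge d-2k+1-k\log(d/k),
$$
which exceeds $k^2$ by (\ref{e31}). This proves the claim.

\medskip
Let $X\subset C\cup U$ and $Y=N(X)\cap L$. The values of $p$ on the
leaves of any one star add up to $k$, so
$$
\sum_{v\in Y}p(v)\ge k\,|X\cap C|.
$$
By parts (ii) and (iii) of the claim,
$$
\sum_{v\in Y}(1-p(v))\ge
\frac1k\sum_{u\in X\cap U}\ \sum_{v\in N(u)\cap L}(1-p(v))
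\ge k\,|X\cap U|.
$$
Adding these gives $|Y|\ge k|X|$. As before, Hall's theorem assigns $k$
leaves from $L$ to each vertex of $C\cup U$, and the rest of $L$
returns to the original centers. \qed

\section{Concluding remarks and open problems}

Following \cite{AW}, let $d(g)$ be the least $d$ such that every graph
with minimum degree at least $d$ has a star factor with at least $g$
edges in each star. The argument of Section 3 applies to any positive
integers $k\le d$ satisfying (\ref{e31}). This gives, for instance,
$d(2)\le12$, as well as the upper bound in
$$
g^2-g\le d(g)\le g^2+g\log g+O(g).
$$
The lower bound comes from a variant of the construction in \cite{Ne}.
For $g\ge2$ put $d=g^2-g-1$, take $d+1$ disjoint copies of $K_{g-1,d}$,
and join a set $Z$ of $d$ new vertices to the second class of every
copy. The minimum degree is $d$. Suppose that a star factor has at
least $g$ edges in each star. Some copy contains no center with a leaf
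in $Z$. In that copy no vertex of the second class is a center, as it
has only $g-1$ neighbors outside $Z$. Hence all $g-1$ vertices of the
first class are centers, and they need $g(g-1)>d$ leaves from the
second class, which is impossible. We do not know whether
$d(g)=g^2+O(g)$.

The proof of Theorem \ref{t11} is also an efficient algorithm. It uses
the maximality of the packing only through the exchanges in Claim
\ref{c21}, and each of these increases the number of covered vertices.
Starting from the empty packing in a graph on $n$ vertices, one
therefore obtains the factor by at most $n$ exchanges and a single
bipartite matching computation.

\begin{thebibliography}{9}

\bibitem{AW}
N. Alon and N. Wormald, High degree graphs contain large-star factors,
in: {\em Fete of Combinatorics and Computer Science}, Bolyai Soc. Math.
Stud. 20, Springer, 2010, 9--21. Also arXiv:0810.2053.

\bibitem{GLL}
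A. Gupta, E. Lee and J. Li, A local search-based approach for set
covering, arXiv:2211.04444, 2022.

\bibitem{Ha}
P. Hall, On representatives of subsets, {\em J. London Math. Soc.} 10
(1935), 26--30.

\bibitem{HKKKL}
F. Havet, M. Klazar, J. Kratochv\'{\i}l, D. Kratsch and M. Liedloff,
Exact algorithms for $L(2,1)$-labeling of graphs, {\em Algorithmica} 59
(2011), 169--194.

\bibitem{HZCGL}
M. Hu, A. Zhang, Y. Chen, M. Gong and G. Lin, Approximation algorithms
for non-sequential star packing problems, arXiv:2411.11136, 2024.

\bibitem{Ne}
R. Nenadov, Star-factors in graphs of high degree, arXiv:1611.04712,
2016.

\bibitem{Ro}
R. W. Rosenthal, A class of games possessing pure-strategy Nash
equilibria, {\em Internat. J. Game Theory} 2 (1973), 65--67.

\end{thebibliography}
\end{document}
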